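\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\D}{\Diamond}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\SF}{\mathrm{S4}}
\newcommand{\Grz}{\mathrm{Grz}}
\newcommand{\sm}{\trianglelefteq}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\go}{\rightsquigarrow}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\KK}{\mathbb K}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
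\newcommand{\two}{\mathsf{two}}

\title{Monotonicity versus positivity above S4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A modal logic has the Lyndon positivity property (LPP) if each of its monotone formulas can be rewritten without negation. Dvorkin asked for a description of the extensions of $\SF$ with LPP. First, we list all such logics that have finite depth or finite width. They turn out to have depth at most three. In particular, $\Grz.3$ lacks LPP, and we show the same for $\mathrm{GL}.3$. Then we prove that no such list exists in general: continuum many extensions of $\Grz$ have LPP, and it is undecidable whether a finitely axiomatized extension of $\Grz$ has LPP. By contrast, only finitely many extensions of $\SF$ have interpolation.
\end{abstract}

\section{Introduction}

Lyndon~\cite{Lyn59} deduced from his interpolation theorem that a first-order formula which is monotone in a predicate has an equivalent in which that predicate occurs only positively. De Rijke~\cite{dR93} proved the same for the modal logic $\mathrm K$. Dvorkin~\cite{Dvo26} named this the \emph{Lyndon positivity property} (LPP) and began to study it for arbitrary modal logics. He showed that normal logics with the Lyndon interpolation property (LIP) have LPP, that $\SF.3$ and the logics of finite proper clusters do not, and that an infinite sequence of tabular logics has LPP without having interpolation. He asked for a description of all extensions of $\SF$ with LPP, and whether $\Grz.3$ and $\mathrm{GL}.3$ have it.

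The model for such a description is the work of Maksimova. She proved that only finitely many normal extensions of $\SF$ have Craig interpolation~\cite{Mak79,GM05}, and Santschi and Vooijs~\cite{SV26} recently settled the last cases on her list. Kurahashi~\cite{Kur24} completed the list of those of finite depth with LIP; eleven of them are consistent. The weaker projective Beth property also holds in only finitely many extensions of $\Grz$, and is decidable there~\cite{Mak06}.

In the present paper, we show that LPP has an explicit description in finite depth and in finite width, and has no effective description in general.
\begin{itemize}
\item A consistent normal extension of $\SF$ of finite depth or finite width has LPP iff it is $\mathrm{Triv}$, $\mathrm{S5}$, a member of a three-parameter family of logics of depth two, a member of a one-parameter family of logics of depth three, or one exceptional logic of depth three (Theorems~\ref{t:depth} and~\ref{t:width}). This covers all tabular logics and all extensions of $\SF.3$.
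\item Continuum many extensions of $\Grz$ have LPP (Theorem~\ref{t:cont}). They come from a syntactic class of axioms every subset of which gives a logic with LPP (Theorem~\ref{t:end}).
\item No algorithm decides, given $\psi$, whether $\Grz+\psi$ has LPP (Theorem~\ref{t:undec}).
\end{itemize}
We also answer two more specific questions from~\cite{Dvo26}. Neither $\Grz.3$ nor $\mathrm{GL}.3$ has LPP (Corollary~\ref{c:lin}), and LPP for one monotone variable does not imply LPP (Corollary~\ref{c:one}). We do not give a structural characterization of LPP for logics whose depth and width are both infinite.

The source of the contrast with interpolation is the following. Suppose that two models are linked by a directed bisimulation. Interpolation requires a single frame of the logic on which the first model can be increased to the second. For LPP it is enough to get from one to the other in several steps, changing the frame in between. The classification comes from examining the step at which a well-chosen formula becomes false. The continuum comes from a construction in two steps.

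\section{Preliminaries}

\subsection{Frames and logics}

Unless stated otherwise, a \emph{logic} is a consistent normal extension of $\SF$, and a \emph{frame} is a preorder. We say that $w$ \emph{sees} $v$, or that $v$ is \emph{above} $w$, if $v$ is accessible from $w$. The points seen by $w$ form its \emph{cone}. A cluster is \emph{proper} if it has at least two points, and \emph{final} if it sees no other cluster. The \emph{depth} of a point is the greatest number of clusters in a chain within its cone. A logic has \emph{finite depth} (\emph{finite width}) if it contains one of the standard formulas bounding the chains of clusters (the antichains) in rooted frames. A frame \emph{reduces} to $G$ if $G$ is a p-morphic image of one of its cones.

Models have a distinguished root, and truth in a model means truth at the root. A \emph{$\Lambda$-model} is a model in which all theorems of $\Lambda$ are true. We write $\Fr\Lambda$ for the class of finite rooted $\Lambda$-frames. We use the following facts from~\cite{CZ97}.
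\begin{enumerate}[label=(F\arabic*)]
\item If a cone of a $\Lambda$-model has a p-morphism with definable fibres onto a finite frame $G$, then $G\in\Fr\Lambda$.
\item If a class $\KK$ of finite rooted frames is closed under reductions, then $\Fr\Log\KK=\KK$.
\item If $\Lambda$ has finite depth, then its canonical model over finitely many variables is finite and is based on a $\Lambda$-frame. Hence $\Lambda=\Log\Fr\Lambda$. Otherwise $\Fr\Lambda$ contains all finite chains.
\item $\Grz$ is the logic of finite posets. It is valid in all posets without infinite ascending chains.
\end{enumerate}

\subsection{Monotone and positive formulas}

A formula $\varphi(\vec p,\vec r)$ is \emph{$\vec p$-monotone in $\Lambda$} if $\Lambda\vdash\varphi(\vec p,\vec r)\to\varphi(\vec p\vee\vec q,\vec r)$. It is \emph{$\vec p$-positive} if no variable from $\vec p$ is negated in its negation normal form. We omit $\vec p$ when there are no parameters $\vec r$. A logic has \emph{LPP} if its $\vec p$-monotone formulas are always equivalent in it to $\vec p$-positive ones. The restriction of this property to a single variable $p$ is denoted by $\mathrm{LPP}(1,\omega)$.

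A \emph{$\vec p$-directed bisimulation} is a bisimulation of frames that preserves the variables $\vec p$ from left to right and the other variables in both directions. It preserves $\vec p$-positive formulas~\cite{KdR97}. We need three further results.
\begin{enumerate}[label=(F\arabic*),start=5]
\item For a normal logic, LPP follows from its restriction to formulas without parameters~\cite[Corollary 4.3]{Dvo26}.
\item If $\varphi$ is not $\Lambda$-equivalent to a $\vec p$-positive formula, then some $\vec p$-directed bisimulation on the canonical model does not preserve $\varphi$~\cite[Theorem 3.11]{Dvo26}. By projection, one can use the canonical model over the variables of $\varphi$.
\item $\Grz$ has LIP~\cite{Mak14,SS21}: if $\Grz\vdash\varphi\to\psi$, then there is an interpolant whose literals occur in the negation normal forms of both $\varphi$ and $\psi$.
\end{enumerate}

\section{Basic facts about labelled models}

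\subsection{Core definitions}

\begin{definition}
A \emph{label poset} is a finite poset $P$ in which any two elements with an upper bound have a least upper bound. A \emph{$P$-model} is a frame with a distinguished root and a map into $P$. We write $M\sm N$ if the roots are related by a bisimulation of frames along which labels do not decrease, and $M\sim N$ if they are related by one that preserves labels.
\end{definition}

We regard a $P$-model as an ordinary model by making a variable $p_a$ ($a\in P$) true at the points with label $\geq a$. \emph{Formulas over $P$} have the subsets of $P$ as atoms, and we write $a$ for $\{a\}$. Such a formula is \emph{positive} if it is equivalent to one built from upsets of $P$ with $\wedge,\vee,\D,\Box$. Negations of positive formulas are \emph{negative}.

For nonempty $D,D'\subseteq P$, we write $D\sq D'$ if every element of $D$ is below an element of $D'$ and every element of $D'$ is above an element of $D$. This is the Egli--Milner order; compare the matching of clusters in~\cite{Kur24}. We lift $\sq$ to nonempty families of sets in the same way.

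In a finite model, the statement ``some final cluster has a label set $D'\sqsupseteq D$'' is expressed by the positive formula $\D\Box({\uparrow}D\wedge\bigwedge_{a\in D}\D{\uparrow}a)$. If $D$ consists of maximal labels, it says that some final cluster has label set $D$. The dual statements are negative. In particular, if $M\sm N$ are finite, then the families of label sets of their final clusters are related by $\sq$.

A set of labels also denotes a cluster labelled bijectively by it, and a single label denotes a one-point model. The model $a(M_1,\dots,M_k)$ has a root labelled $a$ below the disjoint union of the $M_i$. When we specify a label poset, distinct letters are distinct labels, and letters for which no inequality is given are isolated.

\subsection{The crossing lemma}

\begin{lemma}[Crossing]\label{l:cross}
Let $\Lambda$ have LPP, let $M\sm N$ be $P$-models which are $\Lambda$-models, and let $\theta$ be a formula over $P$ that is true in $M$ and false in $N$. Then there is a $\Lambda$-model whose frame $F$ carries labellings $f\leq g:F\to P$, with definable fibres, such that
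\begin{enumerate}
\item $\theta$ is true in $(F,f)$ and false in $(F,g)$;
\item the positive formulas true in $M$ and the negative formulas true in $N$ are true in both $(F,f)$ and $(F,g)$.
\end{enumerate}
If $\Lambda$ has finite depth, we can take $F\in\Fr\Lambda$.
\end{lemma}

\begin{proof}
Adding new bounds $0$ and $1$ to $P$ gives a lattice. A valuation of $\vec p=(p_a)_{a\in P}$ assigns to each point the label $\bigvee\{a\mid p_a\text{ is true}\}$ in this lattice. Translate an atom $U$ by a Boolean formula saying that the label is in $U\cup\{1\}$. If $U$ is an upset, this formula can be chosen positive.

Let $\Pi$ be the set of positive formulas in $\vec p$ true in $M$, and $\Sigma$ the set of those false in $N$. For $\alpha\in\Pi$ and $\beta\in\Sigma$, the formula $\chi=\alpha\wedge(\theta\vee\beta)$ is true in $M$ and false in $N$. So it has no positive equivalent, and by LPP the formula $\chi(\vec p)\wedge\neg\chi(\vec p\vee\vec q)$ is consistent. As $\alpha$ and $\beta$ are monotone, this formula implies
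\[
\alpha(\vec p)\wedge\theta(\vec p)\wedge\neg\theta(\vec p\vee\vec q)\wedge\neg\beta(\vec p\vee\vec q).
\]
The set $\Pi$ is closed under $\wedge$, and $\Sigma$ under $\vee$. Hence one point of the canonical model over $\vec p,\vec q$ satisfies all these conjunctions. Let $F$ be its cone, and let $f$ and $g$ be the labellings given by $\vec p$ and $\vec p\vee\vec q$. They take values in $P$, since $\Box(\text{label}\neq0)\in\Pi$ and $\D(\text{label}=1)\in\Sigma$. Now (i) and (ii) are immediate, and the last claim follows from (F3).
\end{proof}

We refer to this as \emph{crossing at $\theta$}, and always denote the result by $F,f,g$. The phrases ``by $M$'' and ``by $N$'' refer to the two halves of (ii). Notice that a formula whose atoms are unions of connected components of $P$ is both positive and negative. Thus every modal statement about components transfers from $M$ to $F$. We use this without mention.

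Let $\Lambda$ have finite depth. A \emph{step} from $M$ to $N$ is a frame $F\in\Fr\Lambda$ with labellings $f\leq g$ such that $M\sim(F,f)$ and $(F,g)\sim N$. We write $M\go N$ if a finite sequence of steps leads from $M$ to $N$.

\begin{proposition}\label{p:crit}
A logic $\Lambda$ of finite depth has LPP iff $M\sm N$ implies $M\go N$ for all $P$ and all $P$-models on frames from $\Fr\Lambda$. It suffices to check this for Boolean lattices $P$.
\end{proposition}

\begin{proof}
Assume LPP and $M\sm N$. By (F3), there are finitely many such $P$-models up to $\sim$. So some formula $\theta$ defines among them the models $M'$ with $M\go M'$. If $\theta$ were false in $N$, crossing at $\theta$ would give a step leaving this class, which is impossible.

Conversely, steps preserve monotone formulas. So the condition for Boolean lattices gives LPP by (F3), (F5), and (F6).
\end{proof}

\section{Monotonicity vs positivity in logics of finite depth}

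Let $S$ and $T$ be finite lists of positive integers, and write $m^k$ for $k$ copies of $m$. We use the following frames.
\begin{itemize}
\item $\cC_m$ is the cluster of size $m$.
\item $\cV(T)$, for $T$ nonempty, has one root point below final clusters of sizes $T$.
\item $\cE(S;T)$, for $S$ nonempty, has one root point below the disjoint union of $\cV(S)$ and final clusters of sizes $T$. The root of $\cV(S)$ is called the \emph{middle}.
\end{itemize}
For $1\leq k\leq l\leq\omega$ and $1\leq m\leq\omega$, we define classes of finite frames.
\begin{itemize}
\item $\mathbb V(k,l,m)$ consists of the $\cC_n$ with $n\leq m$, the $\cV(1^j)$ with $j\leq l$, and the $\cV(T)$ where $T$ has at most $k$ entries, each at most $m$.
\item $\mathbb E(m)$ consists of all $\cC_n$, $\cV(T)$, and $\cE(S;T)$ whose clusters have size at most $m$.
\item $\mathbb L$ consists of the linear frames $\cC_n$, $\cV(n)$, and $\cE(n;)$, for all $n$.
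\end{itemize}
These classes are closed under reductions, so (F2) applies to them. The tabular logics shown to have LPP in~\cite[Proposition 4.16]{Dvo26} are the $\Log\mathbb V(1,1,m)$ with $m<\omega$.

\subsection{Logics having LPP}

A relation is \emph{full} between $X$ and $Y$ if it has domain $X$ and range $Y$.

\begin{lemma}\label{l:star}
Let $\preceq$ be a reflexive relation whose restriction to $X\times Y$ is full, where $X$ and $Y$ are finite and have at most $n$ elements. Then there are a set $X'$ and two subrelations of $\preceq$, each with at most $n$ pairs, which are full between $X$ and $X'$ and between $X'$ and $Y$ respectively.
\end{lemma}

\begin{proof}
By~\cite[Lemma 4.14]{Dvo26}, there are partitions $X=X_1\sqcup X_2$ and $Y=Y_1\sqcup Y_2$, a surjection $X_1\to Y_1$ contained in $\preceq$, and a surjection $Y_2\to X_2$ whose converse is contained in $\preceq$. Put $X'=Y_1\cup X_2$. Extend the first surjection by the identity on $X_2$, and the converse of the second by the identity on $Y_1$.
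\end{proof}

A full subrelation of $\leq$ between two label sets can be viewed as a cluster with labellings $f\leq g$. So if $D\sq D'$ have size at most $m$, we can pass from $D$ to $D'$ in two steps using clusters of size at most $m$.

\begin{proposition}\label{p:suf2}
Each $\Log\mathbb V(k,l,m)$ has LPP.
\end{proposition}

\begin{proof}
We use Proposition~\ref{p:crit}. Say that a family $\bT$ has \emph{type} $(k,m)$ if it consists of at most $k$ label sets of size at most $m$. Up to $\sim$, each model has the form $a(\bT)$ with $\bT$ of type $(k,m)$ or $(l,1)$. Let $a(\bT)\sm b(\bT')$. Then $a\leq b$ and $\bT\sq\bT'$.

If the two families have a common type, apply Lemma~\ref{l:star} to them, and then to each of the resulting pairs of label sets. This gives $a(\bT)\go b(\bT')$ in four steps.

If $\bT$ has type $(l,1)$ and $\bT'$ has type $(k,m)$, put $\bU=\{\{\bigwedge D\}\mid D\in\bT'\}$. Then $\bT\sq\bU\sq\bT'$ and $\bU$ has both types, so the previous case applies twice. The remaining case is dual.
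\end{proof}

\begin{proposition}\label{p:suf3}
Each $\Log\mathbb E(m)$ has LPP, and so does $\Log\mathbb L$.
\end{proposition}

\begin{proof}
Consider $\mathbb E(m)$. For $\emptyset\neq\bS\subseteq\bT$, let $a[u,\bS,\bT]$ have root $a$, middle $u$, and final clusters $\bT$, of which the middle sees those in $\bS$. For $x\in D\in\bT$ we have
\[
a[a,\bT,\bT]\sim a(\bT)\sim a[x,\{D\},\bT].
\]
So, up to $\sim$, all models have this form. Let $M=a[u,\bS,\bT]$ and $N=b[v,\bS',\bT']$. Then
\begin{equation}\label{e:move}
a\leq b,\quad u\leq v,\quad \bS\sq\bS',\quad \bT\sq\bT'\quad\text{imply}\quad M\go N.
\end{equation}
Indeed, take one final cluster for each pair $D\sq D'$ in $\bT\times\bT'$, and let the middle see it iff the pair is in $\bS\times\bS'$. Then pass from $D$ to $D'$ in two steps.

Now fix a bisimulation witnessing $M\sm N$. We have $a\leq b$ and $\bT\sq\bT'$. If the middles are related, \eqref{e:move} applies. Suppose they are not.

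Suppose that the middle of $M$ is related to the root of $N$. Then $u\leq b$ and $\bS\sq\bT'$. Some final point above the middle of $M$, labelled $x\in D\in\bS$, is related to the middle of $N$. So $x\leq v$ and $\{D\}\sq\bS'$. For $\bU=\bT'\cup\{D\}$, \eqref{e:move} gives
\[
M\go b[b,\bU,\bU]\sim b[x,\{D\},\bU]\go N.
\]
The case where the root of $M$ is related to the middle of $N$ is dual.

Otherwise both middles are related to final points. So there are $x\in D\in\bT$ and $y\in D'\in\bT'$ with $u\leq y$, $\bS\sq\{D'\}$, $x\leq v$, and $\{D\}\sq\bS'$. For $\bU=\bT\cup\bT'$ we get
\[
M\go b[y,\{D'\},\bU]\sim b[x,\{D\},\bU]\go N.
\]

For $\mathbb L$ we have $\bS=\bT=\{D\}$ and $\bS'=\bT'=\{D'\}$. The same argument works if every family in the intermediate models is replaced by $\{D\cup D'\}$, since $D\sq D\cup D'\sq D'$.
\end{proof}

\subsection{Logics lacking LPP}

We show that no other logic of finite depth at least two has LPP. Until Theorem~\ref{t:depth}, $\Lambda$ has LPP and finite depth $h$, $\KK=\Fr\Lambda$, and $\mu=\sup\{m\mid\cC_m\in\KK\}$. Labels are ordered by $x<y$ and $x<y_i$.

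\begin{lemma}\label{l:clusters}
In frames from $\KK$, all proper clusters are final.
\end{lemma}

\begin{proof}
Otherwise, let $j\geq0$ be greatest such that some frame in $\KK$ has a non-final proper cluster $C$ with a chain of $j$ clusters strictly below it. Collapse the points that do not see $C$ to one point, and map $C$ onto two points. Map the set of points strictly below $C$ onto a $j$-element chain according to depth within that set. This is a p-morphism.

Label its image from the bottom by $e_j,\dots,e_1,\{x,y\},y$ to obtain $M$; if $j=0$, the root is the $x$-point. Let $N$ be the chain labelled $e_j,\dots,e_1,x,y$. The set of all pairs of points with nondecreasing labels witnesses $M\sm N$. Cross at the statement that there is a chain labelled $e_j,\dots,e_1$ whose last point (the root, if $j=0$) satisfies
\[
\Box(x\to\D(y\wedge\D x)).
\]
Fix such a chain for $f$. Its last point sees a point $u$ which satisfies $x\wedge\neg\D(y\wedge\D x)$ under $g$. Then $f(u)=x$. Let $C'$ be a maximal cluster above $u$ among those containing the $f$-label $x$. By the displayed formula, $C'$ also contains the $f$-label $y$, and hence the $g$-label $y$. So $C'$ is proper and $u\notin C'$. It is not final, because $\Box\D\Box y$ holds by $M$. Thus there is a chain of $j+1$ clusters strictly below $C'$, a contradiction.
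\end{proof}

The \emph{diamond} is the four-element Boolean lattice viewed as a frame.

\begin{lemma}\label{l:diamond}
If $h=3$, the diamond is not in $\KK$. If $h=4$, the diamond with a new root added is not in $\KK$.
\end{lemma}

\begin{proof}
Suppose otherwise. Let $M$ be the diamond with root $b$, sides $b$ and $y$, and top $x$. Let $N=b(y(x))$. If $h=4$, add a root $e$ to both. Again, all pairs with nondecreasing labels witness $M\sm N$. Cross at
\[
\D\bigl(b\wedge\D y\wedge\D(b\wedge\neg\D y)\bigr).
\]
Under $f$, a $b$-point $w_0$ sees $y$ and sees a $b$-point $w_1$ which does not see $y$. So $w_1$ is strictly above $w_0$. The formula is false under $g$, so $w_1$ sees a point $w_2$ with $g(w_2)=y$. This point sees no $b$-point. It is not final, because $\Box\D\Box x$ holds by $N$. Hence $F$ has depth greater than $h$.
\end{proof}

A rooted frame of depth three with two clusters of depth two reduces to the diamond. So, for $h\leq3$, every frame in $\KK$ has the form $\cC_m$, $\cV(T)$, or $\cE(S;T)$.

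In the remaining crossings of this section, $M\sm N$ is witnessed as follows. We relate the roots. For all final clusters $D\sq D'$, we relate their points with nondecreasing labels. Any further pairs are indicated.

\begin{lemma}\label{l:root}
If $h\geq2$ and $\cC_m\in\KK$, then $\cV(m)\in\KK$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Let $X=\{x,z_3,\dots,z_m\}$ and $M=y(X)$. Let $N$ be the cluster $X\cup\{y\}$ with root $y$. Cross at $\D\Box\neg y$. By $M$, the root has $f$-label $y$, so $F$ is not a cluster. Under $g$, every final cluster contains $y$ and, by $N$, all of $X$. So $F$ reduces to $\cV(m)$.
\end{proof}

\begin{proposition}\label{p:two}
If $h=2$, then $\KK=\mathbb V(k,l,\mu)$ for some $k\leq l$.
\end{proposition}

\begin{proof}
We first show that $\cV(m,m,T)\in\KK$ in each of the following cases:
\begin{enumerate}
\item $\cV(m,T)\in\KK$ and $\cV(m,1,T)\in\KK$;
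\item $\cV(m,T)\in\KK$, $\cV(m-1,m-1,T)\in\KK$, and $m\geq3$.
\end{enumerate}
For (i), put $D=D_1=\{y_1,\dots,y_m\}$ and $D_2=\{x\}$. For (ii), put $D=\{x,y_1,\dots,y_{m-1}\}$ and $D_i=D\setminus\{y_i\}$. In both cases, $D$ is the only set $D'$ with $D_1,D_2\sq D'\sq D$.

Let $M=e(D_1,D_2,A)$ and $N=e(D,A)$, where $A$ lists clusters of sizes $T$ with distinct isolated labels. Call a final cluster \emph{active} if its labels lie in the component of $x$. Cross at ``some active cluster has a label set other than $D$''. Under $g$, all active clusters have label set $D$. If there were just one, its $f$-label set $D'\neq D$ would satisfy $D_1,D_2\sq D'\sq D$, by $M$. So there are at least two, and $F$ reduces to $\cV(m,m,T)$.

Let $l$ be the supremum of the numbers of final clusters in frames from $\KK$. Then $\cV(1^j)\in\KK$ for all finite $j\leq l$. If $\mu=1$, we are done with $k=l$. Otherwise, let $k$ be the same supremum over the frames that have a proper cluster. Then $\KK\subseteq\mathbb V(k,l,\mu)$. It remains to prove $\cV(m^j)\in\KK$ for finite $j\leq k$ and finite $m$ with $2\leq m\leq\mu$.

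We use induction on $m$. First, $\cV(m,1^i)\in\KK$ for all $i<k$. For $i=0$ this is Lemma~\ref{l:root}. For $i>0$ and $m=2$ it follows from the definition of $k$, by shrinking and merging clusters. For $m\geq3$ it follows by induction on $i$ from (ii) with $T=1^{i-1}$. Now (i) and induction on $j$ give $\cV(m^j,1^i)\in\KK$ whenever $i+j\leq k$.
\end{proof}

We turn to depth three.

\begin{lemma}\label{l:linear}
If $h=3$ and no frame in $\KK$ has two final clusters, then $\KK=\mathbb L$.
\end{lemma}

\begin{proof}
We have $\cE(1;)\in\KK\subseteq\mathbb L$. Suppose that $\cE(m;)\in\KK$. Let
\[
M=e(y(\{x,z_2,\dots,z_m\})),\qquad N=e(x(\{y,z_2,\dots,z_m\})),
\]
and relate each middle to the final point of the other model with the same label. Cross at $\D\Box\neg y$. By $M$, some point has $f$-label $y$. It is not final, so it is the middle. By $N$, some point has $g$-label $x$, and this point must be final. Under $g$, the final cluster thus contains $x,y,z_2,\dots,z_m$. Hence $\cE(m+1;)\in\KK$.
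\end{proof}

\begin{lemma}\label{l:all}
If $h=3$ and $\cV(m,m),\cE(m;)\in\KK$, then $\mathbb E(m)\subseteq\KK$.
\end{lemma}

\begin{proof}
Write $V_k=\cV(m^k)$, $E_{s,t}=\cE(m^s;m^t)$, and $\hat a=\{a,z_2,\dots,z_m\}$. Let $A_k$ and $B_k$ be lists of $k$ clusters $\hat a$ with fresh isolated labels $a$. All final clusters in our models will have the form $\hat a$. So all final clusters of $F$ will have at least $m$ points, and $F=\cE(S;T)$ will reduce to $E_{s,t}$ whenever $1\leq s\leq|S|$ and $t\leq|T|$. We prove four claims.

\smallskip
(a) \emph{If $V_{t+2},E_{1,t}\in\KK$, then $E_{1,t+1}\in\KK$.}
Let $M=e(\hat x,\hat y,A_t)$ and $N=e(x(\hat y),A_t)$, and relate the two $x$-points. Cross at
\[
\Box\Bigl(\neg e\to\bigwedge_{a\in P}(\D a\to\Box\D a)\Bigr).
\]
Under $g$, the implication fails at a point $w$, which must be the middle. Under $f$, the point $w$ sees $x$, since otherwise $f=g$ on its cone. Hence all final clusters above $w$ contain the $f$-label $x$. By $M$, there are $t+1$ final clusters labelled by $f$ as $\hat y,A_t$. None of them is above $w$.

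\smallskip
(b) \emph{If $t\geq1$ and $E_{s,t}\in\KK$, then $E_{s+1,t}\in\KK$ or $E_{s,t+1}\in\KK$.}
Let
\[
M=e(u(\hat x,A_{s-1}),\hat y,B_{t-1}),\qquad N=e(u(\hat y,A_{s-1}),\hat x,B_{t-1}),
\]
and relate the middles. Cross at $\Box(u\to\Box\neg y)$. The middle of $F$ is labelled $u$. It sees clusters labelled as $A_{s-1}$, and does not see the clusters labelled as $B_{t-1}$. There are three further final clusters. By $M$, one has $f$-label set $\hat y$; it is not above the middle. By $N$, one has $g$-label set $\hat x$. Finally, one is above the middle and contains $y$ under $g$ but not under $f$. These three are distinct.

\smallskip
(c) \emph{If $s\geq1$ and $E_{1,s}\in\KK$, then $E_{s,0}\in\KK$.}
Let $M=e(e(\hat x),\hat y_1,\dots,\hat y_s)$ and $N=e(\hat y_1,\dots,\hat y_s)$, and relate the middle of $M$ to the root of $N$. The frame of $M$ reduces to that of $N$. Cross at ``for some $i$, some $e$-point sees no final cluster with label set $\hat y_i$''. By $M$, the witness under $f$ is not the root, so it is the middle. Under $g$, it sees all of $\hat y_1,\dots,\hat y_s$.

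\smallskip
(d) \emph{If $t\geq1$ and $E_{s,t},E_{s+t,0}\in\KK$, then $E_{s+1,t}\in\KK$.}
Let
\[
M=e(u(\hat x,A_{s-1}),\hat y_1,\dots,\hat y_t),\qquad N=e(u(\hat x,A_{s-1},\hat y_1,\dots,\hat y_t)),
\]
and relate the middles. Cross at ``no $u$-point sees any $y_i$''. By $M$, there are final clusters with $f$-label sets $\hat y_1,\dots,\hat y_t$, and they are not above the middle. Under $g$, the middle sees a cluster containing some $y_i$ and, by $N$, clusters labelled as $\hat x,A_{s-1}$.

\smallskip
By (a), $E_{1,1}\in\KK$. By (b), $\KK$ contains frames $E_{s,t}$ with $s+t$ arbitrarily large. Since $E_{s,t}$ reduces to $V_s$ and to $V_{t+1}$, all $V_k$ are in $\KK$. Then (a) gives all $E_{1,t}$, (c) gives all $E_{s,0}$, and (d) gives all $E_{s,t}$ by induction on $s$. Every frame in $\mathbb E(m)$ is a reduct of one of these.
\end{proof}

\begin{lemma}\label{l:grow}
If $h=3$, $m\geq2$, $\mathbb E(m-1)\subseteq\KK$, and $\cC_m\in\KK$, then $\cE(m;m)\in\KK$.
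\end{lemma}

\begin{proof}
By Lemma~\ref{l:root}, $\cV(m)\in\KK$. Order the labels by $o<x<y$, and put
\[
O=\{o,z_3,\dots,z_m\},\quad X=\{x,z_3,\dots,z_m\},\quad Y=X\cup\{y\}.
\]
Below, the only final cluster of $N$ is $Y$. So, by $N$, every final cluster of $F$ has at least $m-1$ points with $g$-label other than $y$.

First let $M=e(y(X))$ and $N=e(Y)$, and relate the $y$-points. Cross at $\theta=\D(y\wedge\Box\neg o\wedge\D\Box\neg y)$. The witness under $f$ is the middle. It still satisfies $y\wedge\Box\neg o$ under $g$, so all final clusters above it contain the $g$-label $y$. Therefore $F$ reduces to $\cE(m;m-1)$ or to $\cE(m;)$.

In the second case, let $M=e(y(X),O)$ and $N=e(o(Y))$. Relate the $y$-points and the $o$-points, and cross at $\theta$ again. The same reasoning applies. In addition, by $N$, some point has $g$-label $o$. It is neither the root nor in the cone of the middle. So $\cE(m;m-1)\in\KK$ in either case.

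Finally, let $M=e(e(Y),X)$ and $N=e(Y)$, and relate the middle of $M$ to the root of $N$. Cross at $\D\Box\neg y$. Under $f$, the root sees a final cluster without $y$. By $M$, some $e$-point sees no such cluster. So $F$ has a middle, and a final cluster not above it. Under $g$, all final clusters contain $y$. Hence $F$ reduces to $\cE(m;m)$.
\end{proof}

\begin{proposition}\label{p:three}
If $h=3$, then $\KK=\mathbb L$ or $\KK=\mathbb E(\mu)$.
\end{proposition}

\begin{proof}
We know that $\KK\subseteq\mathbb E(\mu)$. If $\KK\neq\mathbb L$, then $\cV(1,1)\in\KK$ by Lemma~\ref{l:linear}, and $\mathbb E(1)\subseteq\KK$ by Lemma~\ref{l:all}. The frame $\cE(m;m)$ reduces to $\cV(m,m)$ and to $\cE(m;)$. So Lemmas~\ref{l:grow} and~\ref{l:all} give $\mathbb E(m)\subseteq\KK$ for all finite $m\leq\mu$, by induction.
\end{proof}

\begin{proposition}\label{p:four}
We have $h\leq3$.
\end{proposition}

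\begin{proof}
Suppose that $h\geq4$. Let $G^+$ be $G$ with a new top point, and put $\KK'=\{G\mid G^+\in\KK\}$. This class is closed under reductions, and its logic has depth $h-1$. We claim that this logic has LPP.

Let $M\sm N$ be based on frames from $\KK'$. Give the new top points a fresh isolated label $t$. By Proposition~\ref{p:crit}, $M^+\go N^+$ in $\KK$. In each frame $F$ of this sequence of steps, the $t$-points form an upset which omits the root and meets every cone. Deleting them leaves a frame $G$ such that $F$ reduces to $G^+$, so $G\in\KK'$. Deletion also preserves $\sim$. Thus $M\go N$ in $\KK'$, which proves the claim.

Iterating, we may assume that $h=4$. By Lemma~\ref{l:clusters}, frames in $\KK'$ have no proper clusters. So $\KK'=\mathbb E(1)$ by Proposition~\ref{p:three}. Then $\cE(1,1;)^+\in\KK$. This is the diamond with a new root, contrary to Lemma~\ref{l:diamond}.
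\end{proof}

\begin{theorem}\label{t:depth}
A consistent normal extension of $\SF$ of finite depth has LPP iff it is one of
\[
\mathrm{Triv},\quad\mathrm{S5},\quad\Log\mathbb V(k,l,m),\quad\Log\mathbb E(m),\quad\Log\mathbb L,
\]
where $1\leq k\leq l\leq\omega$ and $1\leq m\leq\omega$. The tabular ones are $\mathrm{Triv}$ and the $\Log\mathbb V(k,l,m)$ with finite parameters.
\end{theorem}

\begin{proof}
The logics of depth one are $\mathrm{S5}$ and the $\Log\cC_m$. Among them, exactly $\mathrm{S5}$ and $\mathrm{Triv}=\Log\cC_1$ have LPP~\cite[Theorem 4.4, Proposition 4.8]{Dvo26}. For greater depth, combine Propositions~\ref{p:suf2}, \ref{p:suf3}, \ref{p:two}, \ref{p:three}, and~\ref{p:four}.
\end{proof}

\begin{corollary}\label{c:one}
The logic of the two frames $\cV(2,2)$ and $\cV(3)$ has $\mathrm{LPP}(1,\omega)$ but not LPP.
\end{corollary}

\begin{proof}
It is not on the list, since $\cV(3,3)$ is not among its frames. By (F6), $\mathrm{LPP}(1,\omega)$ follows if $\sm$ implies $\go$ whenever $P$ is a disjoint union of two-element chains. As in Proposition~\ref{p:suf2}, up to duality it suffices to treat $\bT\sq\{D\}$ with $\bT$ of type $(2,2)$ and $|D|=3$. Then $D$ meets exactly two components, and each member of $\bT$ has one label in each of them. Let $D_0$ be the set of minimal elements of $D$. Then $\bT\sq\{D_0\}\sq\{D\}$, and $\{D_0\}$ has both types $(2,2)$ and $(1,3)$.
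\end{proof}

\section{Monotonicity vs positivity in logics of finite width}

We show that LPP and infinite depth force infinite width. For $k,n\geq1$, let $\cH_{k,n}$ consist of a root, a $k$-element antichain above it, and an $n$-element chain above the whole antichain. Let $\cH'_{k,n}$ be obtained by replacing one point of the antichain with a two-element chain. It reduces to $\cH_{k,n}$.

The only inequality between labels in this section is $x<y$. Fix $n$. Let $K_j$ be the chain of $n+j$ points labelled from the top by $t_1,\dots,t_n,y,z,y,z,\dots$. Let $K_\omega$ be the infinite descending chain labelled in this way, with a cluster $\{y,z\}$ below it. The model $A\cdot K$ is obtained by putting $K$ above all points of $A$.

\begin{lemma}\label{l:limit}
If $A$ is finite and all $A\cdot K_j$, $j<\omega$, are $\Lambda$-models, then so is $A\cdot K_\omega$.
\end{lemma}

\begin{proof}
Each formula $\D\chi$ is eventually constant down the infinite chain. So each formula is eventually constant on its $y$-points and on its $z$-points. By induction on the formula, these eventual values are its values at the two points of the cluster. Hence a formula holds somewhere in $K_\omega$ iff it holds somewhere in $K_j$ for all large $j$. By another induction, each formula has the same values on $A$ in $A\cdot K_\omega$ as in $A\cdot K_j$ for all large $j$.
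\end{proof}

The next proof adapts the pair of models used for $\SF.3$ in~\cite[Lemma 4.6]{Dvo26}.

\begin{lemma}\label{l:w1}
Let $\Lambda$ have LPP. If $\cH'_{k,n}\in\Fr\Lambda$ for all $n$, then $\cH_{k+1,n}\in\Fr\Lambda$ for all $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:limit}, the following are $\Lambda$-models:
\[
M=e(z(x),c_2,\dots,c_k)\cdot K_\omega,\qquad N=e(x,c_2,\dots,c_k)\cdot K_\omega.
\]
Relate each point of $N$ to its copy in $M$. Also relate the $x$-point and the $z$-point of $M\setminus K_\omega$ to the cluster points $y$ and $z$ of $N$ respectively. This shows $M\sm N$. Cross at $\theta=\Box(e\to\D(z\wedge\D x))$, and pass to the cone of an $e$-point at which $\D(z\wedge\D x)$ fails under $g$. By $M$, we have
\[
\Box(c_i\to\Box\neg x)\quad\text{and}\quad\Box(\{x,y\}\to\Box(z\to\Box\neg x)).
\]
Let $A$ be the set of points not labelled $e$ that see $x$ under $g$. By the first formula and the choice of the cone, their labels are in $\{x,y\}$. Let $B$ be the set of $z$-points that see $x$ under $f$, and $C_i$ the set of $c_i$-points.

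These $k+1$ sets are disjoint. Each is downward closed among the points not labelled $e$; for $B$ this follows from the two displayed formulas. Every $e$-point sees a point in each of them. For $A$ this holds by $N$, and for $B$ by $\theta$.

Send the $e$-points to the root of $\cH_{k+1,n}$, and the $k+1$ sets to the points of its antichain. Send the $t_i$-points to the $i$-th point from the top, and all other points to the $n$-th. This is a p-morphism with definable fibres, so (F1) applies.
\end{proof}

\begin{lemma}\label{l:w2}
Let $\Lambda$ have LPP. If $\cH'_{k,n},\cH_{k+1,n}\in\Fr\Lambda$, then $\cH'_{k+1,n}\in\Fr\Lambda$.
\end{lemma}

\begin{proof}
Let $M=e(x,y,c_2,\dots,c_k)\cdot K_0$ and $N=e(x(y),c_2,\dots,c_k)\cdot K_0$. All pairs with nondecreasing labels witness $M\sm N$. Put $\xi=\{x,y\}$ and
\[
\delta=\xi\wedge\D x\wedge\D y\wedge\D(\xi\wedge\neg(\D x\wedge\D y)).
\]
Cross at $\D(e\wedge\neg\D\delta)$, and pass to the cone of a witness for $f$. There $\delta$ holds nowhere under $f$, while under $g$ every $e$-point sees $\delta$.

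Let $X$ be the set of $\xi$-points that see $x$ under $f$, and $Y$ the set of the other $\xi$-points. No point of $Y$ sees $X$. No point of $X$ sees $Y$, as it would satisfy $\delta$ under $f$. By $M$, every $e$-point sees $Y$. Let $A$ be the set where $\delta$ holds under $g$. It is a downward closed subset of $X$, and each of its points sees $X\setminus A$.

Send $A$ and $X\setminus A$ to the lower and upper points of the two-element chain in $\cH'_{k+1,n}$. Send $Y$ and the sets of $c_i$-points to the remaining $k$ points of the antichain. Treat the $e$-points and $t_i$-points as before. Again (F1) applies.
\end{proof}

\begin{theorem}\label{t:width}
If a normal extension of $\SF$ has LPP and infinite depth, then all $\cH_{k,n}$ are among its frames. Consequently, every consistent normal extension of $\SF$ of finite width with LPP is on the list of Theorem~\ref{t:depth}.
\end{theorem}

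\begin{proof}
The frames $\cH'_{1,n}$ are chains, so they validate the logic by (F3). Apply Lemmas~\ref{l:w1} and~\ref{l:w2} alternately.
\end{proof}

\begin{corollary}\label{c:lin}
Neither $\Grz.3$ nor $\mathrm{GL}.3$ has LPP.
\end{corollary}

\begin{proof}
For $\Grz.3$ this is Theorem~\ref{t:width}. For $\mathrm{GL}.3$, take the models of Lemma~\ref{l:w1} with $k=1$ and $n=0$, and make all points outside the cluster irreflexive. The proof of Lemma~\ref{l:limit} shows that they are $\mathrm{GL}.3$-models, and the same relation witnesses $M\sm N$. Let $s$ hold at the $e$-points, $r$ at the $\{x,y\}$-points, and $p$ at the $y$-points. The relation is then a $p$-directed bisimulation.

Put $\D_+\eta=\D(\neg s\wedge r\wedge\eta)$ and $\D_-\eta=\D(\neg s\wedge\neg r\wedge\eta)$, with duals $\Box_\pm$. By~\cite[Lemma 4.5]{Dvo26}, the formula
\[
(\D_-\D_+\neg p\wedge\Box_+\Box_-\Box_+p)\vee\Box_+p
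\]
is $p$-monotone in $\mathrm{K4}.3\subseteq\mathrm{GL}.3$. It is true in $M$ and false in $N$.
\end{proof}

\section{Monotonicity vs positivity in extensions of Grz}

\subsection{A continuum of logics having LPP}

A \emph{colour} is a truth assignment $c$ to a finite tuple of variables $\vec q$. Let $\pi_c$ be the conjunction of literals describing $c$. In a poset without infinite ascending chains, $\D\Box\pi_c$ holds at $w$ iff $w$ sees a maximal point of colour $c$. We then say that $w$ \emph{sees the colour $c$}. For a set $A$ of colours, put
\[
[A]=\bigwedge_{c\in A}\D\Box\pi_c\wedge\bigwedge_{c\notin A}\neg\D\Box\pi_c,\qquad\two=\bigvee_{|A|=2}[A].
\]

\begin{definition}
An \emph{end formula} is built from the formulas $\D\Box\pi_c$ with Boolean and modal connectives. An \emph{end axiom} is a formula $\D\two\vee\beta$, where $\beta$ is an end formula over the same $\vec q$.
\end{definition}

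End formulas are analogous to the essentially negative formulas of McKay~\cite{McK71}. As in his work, only finitely many substitution instances will matter. The role of the disjunct $\D\two$ is the following: in a refutation of an end axiom, two maximal points must have the same colour if some point sees these two and no others.

Let $\Gamma$ be a finite set of end axioms, and fix $\vec p$. Choose a Boolean formula for each Boolean function of $\vec p$. Let $\gamma(\vec p)$ be the conjunction of all $\Box\psi(\vec\eta)$, where $\psi\in\Gamma$ and $\vec\eta$ is a tuple of chosen formulas.

Let $W$ be a finite rooted poset with a valuation $f:W\to2^{\vec p}$. We extend $W$ to a poset $W_f$ by putting two new maximal points, $w^*$ and $f(w)^\sharp$, above each maximal point $w$ of $W$. The point $w^*$ is private to $w$. The point $f(w)^\sharp$ is shared by all maximal points of $W$ with the same value of $f$.

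\begin{lemma}\label{l:cap}
If $\gamma$ is true in $(W,f)$, then the frame $W_f$ validates $\Grz+\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $\psi(\vec q)\in\Gamma$ fails at $v\in W_f$ under a valuation $\kappa:W_f\to2^{\vec q}$. The instances of $\psi$ by constants hold at the maximal points of $W$, so $\psi$ is valid in the one-point frame. Hence $v\in W$.

Let $w\geq v$ be maximal in $W$. It sees exactly two maximal points of $W_f$, and $\two$ is false at it. So $\kappa(w^*)=\kappa(f(w)^\sharp)$. Choose a tuple $\vec\eta$ which defines a map $2^{\vec p}\to2^{\vec q}$ sending $a$ to $\kappa(a^\sharp)$ whenever $a^\sharp$ exists. Let $\kappa'$ be the composite of this map with $f$.

Consider the identity on the cone of $v$ in $W$, together with the pairs $(w,w^*)$ and $(w,f(w)^\sharp)$ for the points $w$ as above. This is a bisimulation of frames between the cones of $v$ in $W$ and in $W_f$. Related points see the same colours under $\kappa'$ and $\kappa$, so they satisfy the same end formulas. As $\psi$ is an end formula, $\psi(\vec\eta)$ fails at $v$ in $(W,f)$. This contradicts $\gamma$.
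\end{proof}

\begin{theorem}\label{t:end}
For every set $\Gamma$ of end axioms, $\Grz+\Gamma$ has LPP.
\end{theorem}

\begin{proof}
By (F5), it suffices to consider a monotone formula $\varphi(\vec p)$. The derivation of its monotonicity uses finitely many axioms, so we may assume that $\Gamma$ is finite. We claim that
\begin{equation}\label{e:key}
\Grz\vdash\gamma(\vec p\,')\wedge\varphi(\vec p\,')\wedge\Box\bigwedge_i(p_i'\to p_i)\;\to\;\bigl(\gamma(\vec p)\to\varphi(\vec p)\bigr).
\end{equation}
By (F4), we need to show the following. If $W$ is a finite rooted poset, $f\leq g$ are valuations making $\gamma$ true, and $\varphi$ is true in $(W,f)$, then $\varphi$ is true in $(W,g)$. Define four models by the table
\[
\begin{array}{c|c|c|c|c}
&\text{frame}&\text{on }W&\text{at }w^*&\text{at }a^\sharp\\\hline
M_1&W_f&f&f(w)&a\\
M_2&W_f&g&g(w)&a\\
M_3&W_g&g&f(w)&a\\
M_4&W_g&g&g(w)&a
\end{array}
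\]
Clearly $(W,f)\sim M_1$ and $M_4\sim(W,g)$. Also $M_2\sim M_3$, since both extend $(W,g)$ by putting points labelled $f(w)$ and $g(w)$ above each maximal $w$. The valuation increases from $M_1$ to $M_2$ and from $M_3$ to $M_4$. By Lemma~\ref{l:cap}, both frames validate $\Grz+\Gamma$, so $\varphi$ is preserved in both passages. This proves \eqref{e:key}.

We finish by Lyndon's argument, as in~\cite[Theorem 4.4]{Dvo26}. The two sides of \eqref{e:key} share only the variables $\vec p$, which occur only positively on the left. By (F7), there is a positive interpolant $\alpha(\vec p)$. Substitute $\vec p$ for $\vec p\,'$. Since $\gamma$ is a theorem of $\Grz+\Gamma$, this logic proves $\varphi\leftrightarrow\alpha$.
\end{proof}

\begin{theorem}\label{t:cont}
There are $2^{\aleph_0}$ normal extensions of $\Grz$ with LPP.
\end{theorem}

\begin{proof}
Following Jankov's method~\cite{Jan68}, we construct an independent sequence of end axioms. For $n\geq4$, let $G_n$ have a root, $n$ maximal points, and $n$ further points, one below each set of $n-1$ maximal points. Fix a set $A_n$ of $n$ colours, and put
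\[
\psi_n=\D\two\vee\neg\Bigl([A_n]\wedge\bigwedge_{c\in A_n}\D[A_n\setminus\{c\}]\Bigr).
\]
Colouring the maximal points bijectively by $A_n$ refutes $\psi_n$ in $G_n$.

Conversely, suppose that $\psi_n$ fails at a point of $G_k$. This point sees $n$ colours, and sees a point that sees $n-1\geq3$ colours. So it is the root. Each colour in $A_n$ is missed by a point of depth two, and hence is carried by exactly one maximal point. Thus $k=n$.

So the logics $\Grz+\{\psi_n\mid n\in I\}$, $I\subseteq\{4,5,\dots\}$, are distinct. They have LPP by Theorem~\ref{t:end}.
\end{proof}

\subsection{Undecidability of LPP}

We follow the scheme of Chagrov's undecidable formulas (see~\cite[Chapters 16 and 17]{CZ97}). A machine is simulated on ladder-like frames by axioms which all follow from one formula, and this formula is derivable iff the machine halts. Here it will be an end axiom.

A two-counter machine $\mathcal M$ has a finite set $Q$ of states, including an initial state $s_0$ and a halting state $s_1$. Each state $s\neq s_1$ has an instruction of one of two kinds: ``increment counter $k$ and go to $t$'', or ``if counter $k$ is positive, decrement it and go to $t$; otherwise go to $t'$''. It is undecidable whether $\mathcal M$ \emph{halts}, that is, reaches $s_1$ from $(s_0,0,0)$~\cite{Min67}.

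Let $J_k=\{k\}\times\{0,1,2\}$ for $k=1,2$, and $J=Q\sqcup J_1\sqcup J_2\sqcup\{*\}$. Choose disjoint sets of colours $B_j$, $j\in J$, of distinct sizes at least three. We call them \emph{blocks}. For $I\subseteq J$, write $\langle I\rangle=[\bigcup_{j\in I}B_j]$, and write $\langle j\rangle$ for $\langle\{j\}\rangle$. Put
\[
\rho=\neg\D\two\wedge\langle J\rangle\wedge\bigwedge_{j\in J}\D\langle j\rangle,\qquad
\lambda_k=\bigvee_{\emptyset\neq I\subseteq J_k}\langle I\rangle.
\]
Notice that $\neg\rho$ is equivalent to an end axiom.

Values of counter $k$ are represented by triples of formulas. Zero is $\vec o_k=(\langle(k,i)\rangle)_{i<3}$. The successor $\vec x^{\,+}$ of a triple $\vec x$ for counter $k$, and the formula $L_k$, are given by
\begin{align*}
x_i^+&=\lambda_k\wedge\neg\D x_i\wedge\bigwedge_{j\neq i}\D x_j,\\
L_k(\vec x)&=\bigwedge_{i<3}\Bigl(\D x_i\wedge\Box\bigl(x_i\to\lambda_k\wedge\bigwedge_{j\neq i}\neg\D x_j\bigr)\Bigr).
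\end{align*}
Let $\vec x$ and $\vec y$ be triples of fresh variables for counters $1$ and $2$, and let $p,p',u$ be fresh as well. Put $L=L_1(\vec x)\wedge L_2(\vec y)$ and
\begin{gather*}
C_s(\vec x,\vec y)=\D\bigl(\langle\{s\}\cup J_1\cup J_2\rangle\wedge\D x_0\wedge\neg\D x_0^+\wedge\D y_0\wedge\neg\D y_0^+\bigr),\\
\varepsilon=\rho\wedge u,\qquad\xi=\rho\wedge\neg u\wedge\neg p,\qquad\zeta=\rho\wedge\neg u\wedge p,\\
\theta(p)=\varepsilon\wedge\bigl(\neg\D\xi\vee\D(\zeta\wedge\D\xi)\bigr).
\end{gather*}
The logic $\Lambda_{\mathcal M}$ extends $\Grz$ by the axioms $\rho\to\chi$, where $\chi$ ranges over the following formulas:
\begin{enumerate}
\item $L_1(\vec o_1)\wedge L_2(\vec o_2)\wedge C_{s_0}(\vec o_1,\vec o_2)$;
\item $L_1(\vec x)\to L_1(\vec x^{\,+})$ and $L_2(\vec y)\to L_2(\vec y^{\,+})$;
\item for each instruction incrementing counter $1$, the formula $L\wedge C_s(\vec x,\vec y)\to C_t(\vec x^{\,+},\vec y)$; for each instruction testing counter $1$, the formulas
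\[
L\wedge C_s(\vec x^{\,+},\vec y)\to C_t(\vec x,\vec y),\qquad L\wedge C_s(\vec o_1,\vec y)\to C_{t'}(\vec o_1,\vec y);
\]
and the symmetric formulas for counter $2$;
\item $L\to\neg C_{s_1}(\vec x,\vec y)$;
\item $\theta(p)\to\theta(p\vee p')$.
\end{enumerate}

\begin{lemma}\label{l:halt}
If $\mathcal M$ halts, then $\Lambda_{\mathcal M}$ has LPP.
\end{lemma}

\begin{proof}
Let $\vec o_k^{\,n}$ be the $n$-th successor of $\vec o_k$. By (i) and (ii), $\Lambda_{\mathcal M}\vdash\rho\to L_k(\vec o_k^{\,n})$. By (i), (iii), and induction on the computation, $\Lambda_{\mathcal M}\vdash\rho\to C_s(\vec o_1^{\,m},\vec o_2^{\,n})$ for every reachable configuration $(s,m,n)$. Here we substitute only for $\vec x$ and $\vec y$, so $\rho$ is unchanged. By (iv), $\Lambda_{\mathcal M}\vdash\neg\rho$. All the added axioms follow from $\neg\rho$. Hence $\Lambda_{\mathcal M}=\Grz+\neg\rho$, and Theorem~\ref{t:end} applies.
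\end{proof}

Let $F_{\mathcal M}$ be the poset generated by the following description.
\begin{itemize}
\item The maximal points are the elements of $\bigcup_jB_j$. For each $j\in J$, a point $b_j$ lies below the elements of $B_j$.
\item For $k=1,2$, the $k$-th \emph{ladder} consists of points $a^k_{n,i}$ with $n<\omega$ and $i<3$. Here $a^k_{0,i}=b_{(k,i)}$, and $a^k_{n+1,i}$ lies below $a^k_{n,j}$ for $j\neq i$. The three points with a given $n$ form \emph{level $n$}.
\item For each reachable configuration $(s,m,n)$, a point $d_{s,m,n}$ lies below $b_s$, level $m$ of the first ladder, and level $n$ of the second.
\item A chain $r_1<r_2<r_3$ lies below all other points.
\end{itemize}
It has no infinite ascending chains, so it validates $\Grz$. In a ladder, points whose levels differ by at least two are comparable. Points on adjacent levels are incomparable only if they have the same index $i$. Hence the three-element antichains of a ladder are exactly its levels.

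\begin{lemma}\label{l:valid}
If $\mathcal M$ does not halt, then $F_{\mathcal M}$ validates $\Lambda_{\mathcal M}$.
\end{lemma}

\begin{proof}
Suppose that $\rho$ holds at a point $r$ under some valuation. Then $r$ sees as many colours as there are maximal points. So $r$ sees all maximal points, and they are coloured bijectively by $\bigcup_jB_j$. It follows that $\rho$ holds exactly at $r_1,r_2,r_3$.

For each $j$, some non-maximal point satisfies $\langle j\rangle$. So the maximal points with colours in $B_j$ form a nonempty union of blocks. These $|J|$ unions are disjoint, so each is a single block, and by its size it is $B_j$. Consequently $\langle(k,i)\rangle$ defines $a^k_{0,i}$, the formula $\lambda_k$ defines the $k$-th ladder, and $\langle\{s\}\cup J_1\cup J_2\rangle$ defines the set of points $d_{s,m,n}$ with state $s$.

We work in the cone of $r$. Suppose that $L_k(\vec x)$ holds at $r$. Any choice of one point satisfying each $x_i$ gives a three-element antichain in the $k$-th ladder, hence a level. Two points of a level determine the third. Thus $L_k(\vec x)$ holds at $r$ iff $x_0,x_1,x_2$ define the three points of a level, in some order. In that case $\vec x^{\,+}$ defines the next level. If $\vec x$ and $\vec y$ define levels $m$ and $n$, then $C_s(\vec x,\vec y)$ holds at $r$ iff $(s,m,n)$ is reachable. This verifies (i)--(iv).

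For (v), enlarging $p$ preserves $\varepsilon\wedge\neg\D\xi$. If $\varepsilon\wedge\D(\zeta\wedge\D\xi)$ holds at $r$, then $r=r_1$, and $r_1,r_2,r_3$ satisfy $\varepsilon,\zeta,\xi$ respectively. After enlarging $p$, they satisfy $\varepsilon,\zeta,\xi$ or $\varepsilon,\zeta,\zeta$. In both cases $\theta$ holds at $r$.
\end{proof}

\begin{theorem}\label{t:undec}
It is undecidable, given a formula $\psi$, whether $\Grz+\psi$ has LPP. Hence the same is true for $\SF+\psi$.
\end{theorem}

\begin{proof}
The finitely many axioms of $\Lambda_{\mathcal M}$ are computable from $\mathcal M$. By Lemma~\ref{l:halt}, it remains to show that LPP fails if $\mathcal M$ does not halt. Since $\theta$ implies $\rho$, axiom (v) makes $\theta$ $p$-monotone in $\Lambda_{\mathcal M}$.

Consider two models on $F_{\mathcal M}$. In both, each maximal point has itself as its colour, and $u$ holds only at $r_1$. In the first, $p$ holds only at $r_2$, and in the second only at $r_3$. All remaining values are false. By Lemma~\ref{l:valid}, these are $\Lambda_{\mathcal M}$-models. The formula $\theta$ is true at $r_1$ in the first and false at $r_1$ in the second. However, the identity outside $\{r_1,r_2,r_3\}$, together with the pairs
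\[
(r_1,r_1),\quad(r_2,r_3),\quad(r_3,r_2),\quad(r_3,r_3),
\]
is a $p$-directed bisimulation from the first model to the second. So $\theta$ has no $p$-positive equivalent.
\end{proof}

\section{Open questions}

\begin{itemize}
\item The set of $\psi$ such that $\SF+\psi$ has LPP is in $\Pi^0_2$, and our reduction shows that it is $\Sigma^0_1$-hard. Is it $\Pi^0_2$-complete?
\item End axioms rely on frames with several maximal points. How many extensions of $\SF.2$ of infinite depth have LPP?
\item Which extensions of $\mathrm{K4}$ or $\mathrm{GL}$ of finite depth have LPP?
\end{itemize}

\end{document}
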